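\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\underline X}
\newcommand{\U}{\underline U}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\title{The obstruction to the cohomological comparison, and the case of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bourn proved that the homomorphisms $j^n_A:H^n_{M(\D/Y)}(A)\to H^n_{\D/Y}(A)$ are isomorphisms when $\D$ is peri-abelian and $Y$ has projective dimension $1$. We replace these two assumptions by a necessary and sufficient condition. For any object $Y$ with a projective presentation in any semi-abelian category, the $j^n_A$ lie in a long exact sequence whose third terms are the groups $\Ext^{n-2}(W,A)$, for a single $Y$-module $W$. We then answer Bourn's question about topological groups. All the $j^n_A$ are isomorphisms when $Y$ has an $\omega$-narrow open subgroup, for instance when $Y$ is locally compact or separable. On the other hand, $j^2_A$ fails to be surjective for some abelian Hausdorff group $Y$.
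\end{abstract}

\textbf{Introduction}

\medskip

The cohomology groups $H^n_\E(A)$ of a Mal'cev category $\E$ can be described by internal $n$-groupoids \cite{B1,BR}, and we use this description throughout. For the slice category $Gp/Y$ it gives the crossed $n$-fold extensions of Holt \cite{Ho} and Huebschmann \cite{Hu}, so that $H^n_{Gp/Y}(A)$ is the classical $H^{n+1}(Y,A)$ for $n\geq1$. Holt noticed that every class has a representative whose crossed module has an abelian domain. Bourn \cite{B} read this as a property of the inclusion $j:M\E\to\E$ of the commutative objects. His Theorem 4.2 states that, for $\E=\D/Y$, the induced maps $j^n_A:H^n_{M\E}(A)\to H^n_\E(A)$ are isomorphisms if $\D$ is peri-abelian and $Y$ has projective dimension $1$. He ends by asking whether similar isomorphisms hold for topological groups. The peri-abelian condition has since been characterized by commutators \cite{GV}; we know of no later progress on the comparison itself.

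Our first aim is to compute the defect of the comparison without either assumption. To an exact Mal'cev category with a projective presentation we attach an abelian group object $W$, and we show that there is an exact sequence
$$0\to H^2_{M\E}(A)\to H^2_\E(A)\to\Hom(W,A)\to H^3_{M\E}(A)\to H^3_\E(A)\to\Ext^1(W,A)\to\cdots$$
Thus the comparison is always invertible exactly when $W=0$. For commutative algebras, $W$ is the invariant of Simis and Vasconcelos \cite{SV}, and our description of $H^2$ is the one of Lichtenbaum and Schlessinger \cite{LS}, which served as a model. The sequence also shows that neither of Bourn's assumptions can simply be deleted from his theorem.

Our second aim is the topological question, where projective objects are not available. The answer is positive, in all degrees and for all coefficients, when $Y$ has an $\omega$-narrow open subgroup. In degree $2$ it is positive for every $Y$ when $A$ is first countable or the action is trivial. In general it is negative. The closest earlier results concern other cohomology theories, where coinduced modules are available: Moore's theory for second countable locally compact groups \cite{Mo}, and the crossed modules built by Wagemann and Wockel \cite{WW} from locally continuous cocycles on compactly generated groups. Here the extensions are arbitrary open surjections, and we assume no local sections, completeness or local compactness. The counterexample rests on interlacing families of ordinals, a device we borrow from Pelant's work on uniform covers (see \cite{PHK}) and from Kalton \cite{Ka}.

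The first section recalls what we need about directions and introduces cocycles. The second establishes the exact sequence and gives examples. The third contains the positive results on topological groups, and the fourth the counterexample.

\section{Directions and cocycles}

Let $\E$ be a finitely complete and finitely cocomplete efficiently regular Mal'cev category. We write $Ab\E$ for its category of abelian groups, and $M:\E\to M\E$ for the reflection onto the commutative objects, with unit $\eta$. We argue with generalized elements.

\subsection{Recalls}

A groupoid $\X$ is \emph{aspherical} when $X_0\to1$ and $X_1\to X_0\times X_0$ are regular epimorphisms; for an $n$-groupoid one asks the analogous condition in each dimension. The \emph{direction} $\Pi(\X)\in Ab\E$ of an aspherical $n$-groupoid is the group of differences $x'-x$ of parallel $n$-cells. These differences are invariant under composition. Likewise a commutative object $X$ with global support is a torsor under its direction $\Pi(X)$. We use the following known facts.

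\begin{itemize}
\item[(a)] \cite{B1,BR} For $n\geq1$, $H^{n+1}_\E(A)$ is the set of connected components of the category of aspherical $n$-groupoids with direction $A$. Its zero is the class of the $n$-groupoid $K_n(A)$ which has $A$ as object of $n$-cells and is trivial below. Each $f:\Pi(\X)\to A$ is induced by an $n$-functor $\X\to f_*\X$, and any $n$-functor $\X\to\X'$ inducing $f$ gives $f_*[\X]=[\X']$. When $\E$ is exact, $Ab\E$ is abelian, and its short exact sequences give long exact sequences in cohomology, naturally with respect to exact functors.

\item[(b)] \cite{CPP,Pe} A morphism of the underlying reflexive graphs of two groupoids is a functor, and hence similarly for $n$-groupoids. When $\E$ is exact, every reflexive graph has a groupoid reflection, which is a quotient with the same object of objects.

\item[(c)] \cite[Section 2, Propositions 3.1 and 3.2]{B} The functor $M$ preserves aspherical groupoids and the products $X\times X$. The maps $j^0_A$ and $j^1_A$ are bijective, and $j^2_A$ is injective. If $\X$ is an aspherical $n$-groupoid with $n\geq2$, then $(d_0,\eta):X_n\to X_{n-1}\times_{MX_{n-1}}MX_n$ is an isomorphism.

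\item[(d)] \cite[Section 3.1]{B} Call an aspherical groupoid $\X$ \emph{specific} when $\X\to M\X$ induces an isomorphism on directions. The map $j^2_A$ is surjective if and only if every aspherical groupoid with direction $A$ receives a fully faithful functor from a specific one. If this holds for every $A$, then all the $j^n_A$ are isomorphisms.
\end{itemize}

\subsection{The universal cocycle}

A \emph{cocycle} on an aspherical $n$-groupoid $\X$ is a map $\varphi:X_n\to A$, with $A\in Ab\E$, such that $\varphi s_0=0$. By (b) this is the same as an $n$-functor $\X\to K_n(A)$. Suppose $\E$ exact, and put
$$F(\X)=\operatorname{coker}\big(\Pi(Ms_0):\Pi(MX_{n-1})\to\Pi(MX_n)\big).$$
Every cocycle factors through $MX_n$. Consequently $x\mapsto\eta x-\eta s_0d_0x$ is a universal cocycle with values in $F(\X)$. We denote by $\iota:\Pi(\X)\to F(\X)$ the map it induces on directions.

\begin{lemma}\label{eff}
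We have $\iota_*[\X]=0$. The map $\iota$ is a monomorphism if $\X$ lies in $M\E$, and also if $n\geq2$.
\end{lemma}
\begin{proof}
The first assertion follows from (a). For parallel cells $x,x'$, the element $\iota(x'-x)$ is the class of $\eta x'-\eta x$. This difference lies in the kernel of $\Pi(Md_0)$, which embeds in the cokernel of the section $\Pi(Ms_0)$. So $\iota$ is monic as soon as $\eta$ separates parallel cells. This is clear in $M\E$, and follows from (c) when $n\geq2$.
\end{proof}

\section{The comparison exact sequence}

In this section $\E$ is exact. Then so is $M\E$, being closed under finite limits and quotients. Projectivity refers to regular epimorphisms, and $\Hom$ and the Yoneda groups $\Ext^k$ are taken in $Ab\E$.

\subsection{The multiplier}

\begin{defi}
A projective presentation of $\E$ consists of two projective objects $P$ and $Q$, where $P$ has global support, and a map $Q\to P\times P$ which, together with the diagonal, gives a regular epimorphism $P+Q\to P\times P$.
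\end{defi}

One exists whenever $\E$ has enough projectives, so in every slice of a Mal'cev variety. If $\D$ is semi-abelian, an exact sequence $Q\to P\to Y\to0$ with $P,Q$ projective gives a projective presentation of $\D/Y$, by protomodularity. In particular an object of projective dimension $1$ provides one.

Fix a projective presentation, and let $\U$ be the groupoid reflection of the graph $P+Q\rightrightarrows P$. It is aspherical. Write $\Pi=\Pi(\U)$ and $F=F(\U)$.

\begin{defi}
The multiplier of $\E$ is $W=\ker(\iota:\Pi\to F)$.
\end{defi}

A functor $\U\to\X$ consists of a map $P\to X_0$ and a lifting of $Q\to X_0\times X_0$ to $X_1$. Hence one exists whenever $\X$ is aspherical. Taking $\X=K_1(A)$ we get $\Hom(F,A)=\E(Q,A)$, so that $F$ is projective in $Ab\E$.

\begin{lemma}\label{two}
Two functors $g,g':\U\to\X$ to an aspherical groupoid induce maps $\Pi\to\Pi(\X)$ whose difference factors through $\iota$.
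\end{lemma}
\begin{proof}
Lift $(g_0,g'_0):P\to X_0\times X_0$ to $X_1$, and conjugate $g'$ by this lifting. The map induced on directions is unchanged, so we may assume $g_0=g'_0$. Then $x\mapsto g'x-gx$ is a cocycle, and it induces the difference in question.
\end{proof}

In particular, functors between the groupoids of two presentations induce canonical inverse isomorphisms between their multipliers. So $W$ does not depend on the presentation.

\begin{prop}\label{H2}
The map $f\mapsto f_*[\U]$ induces an isomorphism
$$\operatorname{coker}\big(\iota^*:\Hom(F,A)\to\Hom(\Pi,A)\big)\cong H^2_\E(A).$$
\end{prop}
\begin{proof}
The map is additive, and it vanishes on the image of $\iota^*$ by Lemma \ref{eff}. To a groupoid $\X$ with direction $A$, assign the map $\Pi\to A$ induced by any functor $\U\to\X$. By Lemma \ref{two} its class in the cokernel is well defined, and therefore constant on connected components. By (a) this assignment is the required inverse.
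\end{proof}

The objects $MP$ and $MQ$ form a projective presentation of $M\E$. Its groupoid is $M\U$, by the universal property, and $F(M\U)=F$.

\begin{lemma}\label{quo}
The functor $\U\to M\U$ identifies $\Pi(M\U)$ with $\Pi/W$.
\end{lemma}
\begin{proof}
Let $\pi:\Pi\to\Pi(M\U)$ be the induced map. The map $\iota$ is $\pi$ followed by a monomorphism (Lemma \ref{eff}), so $\ker\pi=W$. Suppose $f\pi=0$. Then $\U\to f_*M\U$ identifies parallel arrows, and so factors through the indiscrete groupoid $\nabla P$. Its codomain lies in $M\E$, so $M\U\to f_*M\U$ factors through $M\nabla P=\nabla MP$. Hence $f=0$, and $\pi$ is an epimorphism.
\end{proof}

\subsection{The sequence}

\begin{theo}\label{LES}
Let $\E$ be a finitely cocomplete exact Mal'cev category with a projective presentation. There is an exact sequence, natural in $A\in Ab\E$:
\begin{multline*}
0\to H^2_{M\E}(A)\xrightarrow{j^2_A}H^2_\E(A)\to\Hom(W,A)\to H^3_{M\E}(A)\to\cdots\\
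\cdots\to H^n_{M\E}(A)\xrightarrow{j^n_A}H^n_\E(A)\to\Ext^{n-2}(W,A)\to H^{n+1}_{M\E}(A)\to\cdots
\end{multline*}
\end{theo}
\begin{proof}
By the universal property of the Yoneda groups \cite[Chapter XII]{ML}, the map $\psi^0:f\mapsto f_*[\U]$ extends uniquely to natural maps
$$\psi^k:\Ext^k(\Pi,A)\to H^{k+2}_\E(A)$$
which commute with the connecting homomorphisms. We show by induction that $\psi^k$ is bijective for $k\geq1$.

Let $0\to A\to B\to C\to0$ be exact. Then $\psi^{k-1}$ induces an isomorphism from the cokernel of $\Ext^{k-1}(\Pi,B)\to\Ext^{k-1}(\Pi,C)$ to the cokernel of $H^{k+1}_\E(B)\to H^{k+1}_\E(C)$. For $k=1$ this follows from Proposition \ref{H2} and the projectivity of $F$; for $k>1$ it follows from the inductive assumption. So $\psi^k$ maps the kernel of $\Ext^k(\Pi,A)\to\Ext^k(\Pi,B)$ bijectively onto the kernel of $H^{k+2}_\E(A)\to H^{k+2}_\E(B)$. Every element of $\Ext^k(\Pi,A)$ lies in such a kernel for some monomorphism $A\to B$. By Lemma \ref{eff}, so does every element of $H^{k+2}_\E(A)$. This proves the claim.

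The same argument in $M\E$, with Lemma \ref{quo}, gives $\Ext^k(\Pi/W,A)\cong H^{k+2}_{M\E}(A)$ for $k\geq1$. Since $j^2[M\U]=\pi_*[\U]$, the maps $j^{k+2}_A$ correspond to $\pi^*$, by the uniqueness of the $\psi^k$. Now take the long exact $\Ext$ sequence of $0\to W\to\Pi\to\Pi/W\to0$, divide its first two terms by the image of $\Hom(F,A)$, and apply Proposition \ref{H2}.
\end{proof}

\begin{coro}\label{iff}
Under the same assumptions, the following are equivalent: (i) all the $j^n_A$ are isomorphisms; (ii) the single map $j^2_\Pi$ is surjective; (iii) $W=0$.
\end{coro}
\begin{proof}
The image of $[\U]$ in $\Hom(W,\Pi)$ is the inclusion of $W$, so (ii) implies (iii). The theorem and (c) show that (iii) implies (i).
\end{proof}

For a semi-abelian category, Bourn's theorem thus says that his two assumptions force $W=0$.

\subsection{Examples}

Let $\D$ be the category of non-unitary commutative algebras over a field $k$, which is peri-abelian \cite{GV}. Write $Y=P/I$ with $P$ free, and let $P^+=k\oplus P$ be the corresponding polynomial ring. Take $Q$ free on generators $r_\alpha$ of the ideal $I$. Then $\U$ corresponds to the free crossed module $N=L/B\to P$, where $L$ is the free $P^+$-module on symbols $e_\alpha$ and $B$ is generated by the $r_\alpha e_\beta-r_\beta e_\alpha$. We have $\Pi=\ker(N\to I)$ and $F=N/IN$. The maps $ae_\alpha\mapsto a\cdot r_\alpha$ and $a\cdot\partial n\mapsto an$ are inverse isomorphisms between $IN$ and the symmetric square $S^2I$ of the $P^+$-module $I$. Therefore
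$$W=\ker(S^2I\to I^2).$$
So the comparison is always invertible exactly when $I$ is syzygetic in the sense of \cite{SV}.

\smallskip
1) \emph{The assumption on the dimension cannot be deleted.} For $P=(x,y)\subset k[x,y]$ and $I=(x,y)^2$, the element $x^2\cdot y^2-xy\cdot xy$ of $W$ is non-zero, since it is already non-zero in $S^2(I/PI)$.

\smallskip
2) \emph{It is not necessary either.} For $Y=(x)/(x^2)$ the ideal $I$ is principal, so $W=0$. Suppose we had $Y=H/K$ with $H$ and $K$ projective. As retracts of polynomial rings, $H^+$ and $K^+$ would be integrally closed domains. Since $b^2\in K$ for each $b\in H$, the ideal $K$ would be non-zero, and $H^+$ would be integral over $K^+$ with the same field of fractions. This forces $K=H$, which is absurd.

\smallskip
3) \emph{The peri-abelian assumption cannot be deleted.} Consider the two-sorted semi-abelian variety of pairs of vector spaces $(V,B)$ with a trilinear map $(v,a,b)\mapsto a\cdot_vb$ from $V\times B\times B$ to $B$, such that $a\cdot_vb=b\cdot_va$ and $(a\cdot_vb)\cdot_wc=a\cdot_v(b\cdot_wc)$. Every $(0,B)$ is free. The objects $(k,B)$ are the commutative algebras, and $(k,P)$ is free when $P$ is. With $P$ and $I$ as in 1), the object $Y=(k,P/I)$ therefore has projective dimension $1$. Take $Q=(0,\bigoplus kr_\alpha)$. All the objects over $Y$ occurring in $\U$ and $M\U$ then have first component $k$, and are computed as in 1). So again $W\neq0$.

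\section{The topological context}

We now take $\E=GpTop/Y$. As in \cite{B}, topological groups need not be Hausdorff, and the regular epimorphisms are the open surjections. The abelian groups of $\E$ are the $Y$-modules with jointly continuous action.

\subsection{Crossed extensions}

An aspherical groupoid in $\E$ amounts to a topological \emph{crossed extension}
$$0\to A\to N\xrightarrow{\partial}G\to Y\to1 .$$
Here $\partial$ is a crossed module with continuous action, $A$ is a central subgroup of $N$, and $N\to K=\partial N$ and $G\to Y$ are open surjections. A bar will denote the image in $Y$. The group of arrows is $\Gamma=N\rtimes G$, with $s(n,g)=\partial(n)g$ and $t(n,g)=g$. The map $(s,t):\Gamma\to G\times_YG$ is an open surjection with kernel $A$.

Let $\epsilon:H\to G$ be a continuous homomorphism such that $H\to Y$ is an open surjection, with kernel $R$. The pullback along $\epsilon$ is the crossed module $N_H=N\times_KR\to H$. Its abelianization $N_H^{ab}$, with the quotient topology, is a topological $Y$-module.

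\begin{lemma}\label{crit}
The map $j^2_A$ is surjective if and only if, for every crossed extension with kernel $A$, there is an open surjection $H\to G$ such that $A\to N_H^{ab}$ is a topological embedding.
\end{lemma}
\begin{proof}
The functor $M$ divides an object by the commutator subgroup of its kernel over $Y$. So it turns $N\to G$ into $N^{ab}\to G/[K,K]$, whose direction is the image of $A$ in $N^{ab}$ with the induced topology. Thus a crossed extension is specific exactly when $A\to N^{ab}$ is an embedding.

By (d), it remains to see that if the pullback along $\epsilon:H\to G$ is specific, we may take $\epsilon$ to be an open surjection. Let $H'=\{(h,\gamma)\in H\times\Gamma:\epsilon h=s\gamma\}$. The pullback along $(h,\gamma)\mapsto\epsilon h$ is specific, because the embedding $A\to N_H^{ab}$ factors through $N_{H'}^{ab}$. Conjugation by $\gamma$ identifies this groupoid with the pullback along $(h,\gamma)\mapsto t\gamma$, and this last map is an open surjection.
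\end{proof}

\subsection{The free cover}

A \emph{neighbourhood} will mean a neighbourhood of the identity. Given two sequences of neighbourhoods in a topological group, write $(U_\ell)\prec(V_\ell)$ when the $U_\ell$ are symmetric and the following holds for each $\ell\geq1$:
\begin{quote}
$V_\ell$ contains every finite product, in any order, of factors having \emph{levels} $j\geq\ell$, provided that a factor of level $j$ lies in $U_j$ and that at most $j$ factors have level $j$.
\end{quote}
Every $(V_\ell)$ admits such a $(U_\ell)$, by the Birkhoff--Kakutani argument. Indeed, choose symmetric $V'_\ell\subseteq V_\ell$ with $(V'_{\ell+1})^{2\ell+1}\subseteq V'_\ell$, and put $U_\ell=V'_{\ell+1}$. Cutting a product at its factors of level $\ell$ shows, by descending induction, that it lies in $V'_\ell$.

Let $H$ be the free group on symbols $[g]$, $g\in G$, and let $\epsilon[g]=g$. We topologize $H$ by symmetric products, as in \cite{RD}. Let $\mathbf U$ assign a neighbourhood $\mathbf U(m,h)$ in $G$ to each integer $m\geq1$ and each $h\in H$. Denote by $O(\mathbf U)$ the set of all products
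\begin{equation}\label{word}
w_1\cdots w_p,\qquad w_i=h_i[g_i]^{\pm1}h_i^{-1},\quad g_i\in\mathbf U(m_i,h_i),\quad m_1,\dots,m_p\text{ distinct}.
\end{equation}
These sets are symmetric and form a filter base. If $\mathbf U'(m,h)=\mathbf U(2m-1,h)\cap\mathbf U(2m,h)$, then $O(\mathbf U')^2\subseteq O(\mathbf U)$. If $\mathbf U'(m,h)=\mathbf U(m,h_0h)$, then $h_0O(\mathbf U')h_0^{-1}\subseteq O(\mathbf U)$. So they define a group topology. The map $\epsilon$ is continuous by the previous paragraph, and it is open because $\epsilon O(\mathbf U)\supseteq\mathbf U(1,1)$. We call $H\to G$ the \emph{free cover}.

\begin{defi}
A topological $Y$-module $A$ is locally $\omega$-balanced when $Y$ has an open subgroup $Y^\circ$ with the following property. For each neighbourhood $V$ in $A$, there is a countable family of neighbourhoods which contains, for every $y\in Y^\circ$, a member $V'$ with $yV'\subseteq V$.
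\end{defi}

\begin{prop}\label{cover}
If $A$ is locally $\omega$-balanced and $H\to G$ is the free cover, then $A\to N_H^{ab}$ is a topological embedding.
\end{prop}
\begin{proof}
Call \emph{lifting} any homomorphism $\sigma:R\to N$, continuous or not, with $\partial\sigma=\epsilon|_R$. We shall prove:
\begin{quote}
$(*)$ For each neighbourhood $V$ in $N$ there is a $\mathbf U$ such that every $k\in R\cap O(\mathbf U)$ satisfies $\sigma(k)\in V$ for some lifting $\sigma$, depending on $k$.
\end{quote}
This suffices. Any lifting splits $N_H$ as an abstract product $A\times R$. Hence $[N_H,N_H]=\{(\sigma(k),k):k\in[R,R]\}$ for every $\sigma$, and $A\to N_H^{ab}$ is injective. If $a\in A$ is congruent modulo $[N_H,N_H]$ to some $(n,k)\in V\times O(\mathbf U)$, then $a=n\sigma(k)^{-1}$ for every $\sigma$, so $a\in VV^{-1}$.

\smallskip
\emph{Step 1: connections.} Consider a graph with vertex set $Y$, in which each edge $e:z\to z'$ has a label $g\in G$ with $z'=z\bar g$. A \emph{connection} consists of a set-theoretic section $\tau:Y\to G$ and of elements $\gamma(e)\in\Gamma$ with
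$$s\gamma(e)=g,\qquad t\gamma(e)=\tau(z)^{-1}\tau(z').$$
Extend labels and $\gamma$ multiplicatively to paths. For a closed path $\omega$, the element $\gamma(\omega)$ lies in $N$ and $\partial\gamma(\omega)$ is the label of $\omega$. If $\omega$ is based at $z$ and has label $1$, put $\hol(\omega)=z\cdot\gamma(\omega)\in A$. This is additive, and invariant under conjugation of $\omega$ by a path. Consequently, when cells with boundary label $1$ are glued into a disc, the holonomy of the boundary is the sum of the suitably signed holonomies of the cells.

The \emph{Cayley graph} has one edge $z\to z\bar g$ for each $z\in Y$ and $g\in G$. Elements of $R$ are closed paths at $1$ in it, so every connection gives a lifting.

\smallskip
\emph{Step 2: the choice of $\mathbf U$.} Take neighbourhoods $V_A$ in $A$ and $V_N$ in $N$ with $V_AV_N\subseteq V$. Using $\prec$ in $A\rtimes Y$, choose neighbourhoods $A_m$ in $A$ and $Y_m\subseteq Y^\circ$ such that
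\begin{equation}\label{sum}
\textstyle\sum_iv_1\cdots v_{i-1}b_i\in V_A\quad\text{whenever }b_i\in A_{m_i},\ v_i\in Y_{m_i},\text{ and the }m_i\text{ are distinct}.
\end{equation}
Let $A_{m,q}$ be a symmetric neighbourhood whose $q$-fold sum lies in $A_m$. For each coset $C=Y^\circ y_0$ and each letter $x=[g]^{\pm1}$, choose successively:
\begin{itemize}
\item symmetric neighbourhoods $V^C_\ell\subseteq V_N$ such that, for all $y\in C$ and all $m,q$, we have $y(A\cap V_\ell^CV_\ell^C)\subseteq A_{m,q}$ for large $\ell$ (this is where the assumption on $A$ is used);
\item $(T^C_\ell)\prec(V^C_\ell\times G)$ in $\Gamma$;
\item neighbourhoods $O_\ell^C$ in $G$ such that each pair of elements of $O^C_\ell$ with the same image in $Y$ lies in $(s,t)(T_\ell^C)$, and then $(U^C_\ell)\prec(O^C_\ell)$;
\item neighbourhoods $O_\ell^{C,x}$ in $G$ with $K\cap O_\ell^{C,x}\subseteq\partial\big(V^C_\ell\cap{}^xV_\ell^{C\bar x}\big)$, and then $(U^{C,x}_\ell)\prec(O^{C,x}_\ell)$.
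\end{itemize}
Fix pairwise disjoint infinite sets $\mathbb N_m$ of positive integers. Let $h=x_1\cdots x_l$ be a reduced word, with prefixes $p_0=1,\dots,p_l=h$, and put $C_j=Y^\circ\bar p_j$. Choose $\ell=\ell(m,h)\in\mathbb N_m$ so large that $\ell\geq2l+2$ and
\begin{equation}\label{level}
\bar p_j\big(A\cap V_\ell^{C_j}V_\ell^{C_j}\big)\subseteq A_{m,2l+2}\qquad(0\leq j\leq l).
\end{equation}
Finally take $\mathbf U(m,h)$ so small that, for $g\in\mathbf U(m,h)$ and $w=h[g]^{\pm1}h^{-1}$, we have $\bar w\in Y_m$ and the elements $u_j=\epsilon(p_j^{-1}wp_j)$ satisfy
\begin{equation}\label{rungs}
u_j\in U_\ell^{C_j}\ \ (0\leq j\leq l),\qquad u_{j-1}\in U_\ell^{C_{j-1},x_j},\ \ u_j\in U_\ell^{C_j,x_j^{-1}}\ \ (1\leq j\leq l).
\end{equation}

\smallskip
\emph{Step 3: ladders.} Let $k\in R$ be a product (\ref{word}), and let $y_i=\bar w_1\cdots\bar w_i\in Y^\circ$. Fix $i$ and use the notation above for $w_i$. The path of $w_i$ from $y_{i-1}$ in the Cayley graph is
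$$e_1\cdots e_l\,e_{l+1}\,e_l'^{-1}\cdots e_1'^{-1},$$
where $e_j$ and $e'_j$ carry the letter $x_j$ for $j\leq l$. Add to the graph new edges, the \emph{rungs} $r_j:y_{i-1}\bar p_j\to y_i\bar p_j$, with labels $u_j$, for $0\leq j\leq l$. We get $l+1$ cells with boundary label $1$: the \emph{squares} $e_jr_je_j'^{-1}r_{j-1}^{-1}$, and the \emph{terminal cell} $e_{l+1}r_l^{-1}$. They form the $i$-th \emph{ladder}. Give its rungs and cells the level $\ell(m_i,h_i)$.

Distinct ladders have distinct levels. Both ends of $r_j$ lie in $C_j$, so a path of rungs stays in a single coset. For any connection, writing $a_q$ for the holonomy of a cell $q$ and $\omega_*$ for the closed path formed by the rungs $r_0$ of the successive ladders, we have
\begin{equation}\label{stokes}
\sigma(k)=\Big(\sum_qa_q\Big)\,\gamma(\omega_*).
\end{equation}

We shall twice use Kruskal's procedure in a finite multigraph: insert the edges by decreasing level, and discard those which close a cycle. This gives a spanning forest such that each discarded edge of level $\ell$ closes a cycle whose other edges lie in the forest and have level at least $\ell$.

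\smallskip
\emph{Step 4: the connection on the rungs.} Apply the procedure to the graph of rungs. Choose $\tau$ so that $\tau(z)^{-1}\tau(z')$ is the label of each forest rung $z\to z'$. Let $r:z\to z'$ be any rung, of level $\ell$ and in the coset $C$. Then $\tau(z)^{-1}\tau(z')$ is the label of a forest path with levels at least $\ell$. By (\ref{rungs}) it lies in $O^C_\ell$, as does the label of $r$. So we can choose $\gamma(r)\in T_\ell^C$. It follows that:
\begin{quote}
$(**)$ If a closed path $\omega$ of rungs in $C$ uses only levels at least $\ell$, and uses each rung at most twice, then $\gamma(\omega)\in V_\ell^C$.
\end{quote}
In particular $\gamma(\omega_*)\in V_N$.

\smallskip
\emph{Step 5: the connection on the Cayley edges.} Form a second multigraph. Its nodes are the Cayley edges occurring in the ladders, up to orientation, together with an extra node $*$. Each square links $e_j$ to $e'_j$, and each terminal cell links $e_{l+1}$ to $*$. Apply the procedure, and root each tree, taking $*$ as the root of its tree. Choose $\gamma$ arbitrarily at the other roots. Moving away from the roots, there is then a unique way to choose $\gamma$ so that $a_q=0$ for each forest cell. On the remaining Cayley edges choose $\gamma$ arbitrarily.

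Let $q$ be a discarded cell, the $j$-th one of the $i$-th ladder, with level $\ell$. It is based at $z=y_{i-1}\bar p_{j-1}$. It closes a cycle of cells of level at least $\ell$, all the others having zero holonomy.

Suppose first that the cycle passes through $*$. Its cells glue into a disc whose boundary is a closed path $\omega$ of rungs through $z$, with label $1$. By $(**)$,
$$\pm a_q=z\cdot\gamma(\omega)\in y_{i-1}\bar p_{j-1}\big(A\cap V_\ell^{C_{j-1}}\big).$$

Otherwise the cycle consists of squares, all with the letter $x=x_j$ up to orientation. They glue into a strip with boundary $e_j\omega_1e_j^{-1}\omega_0^{-1}$, where $\omega_0$ and $\omega_1$ are closed paths of rungs at $z$ and $z\bar x$. By (\ref{rungs}), the label of $\omega_0$ lies in $K\cap O_\ell^{C_{j-1},x}$. So it equals $\partial\beta$ for some $\beta\in V_\ell^{C_{j-1}}$ with ${}^{x^{-1}}\beta\in V_\ell^{C_j}$, and the label of $\omega_1$ is $\partial({}^{x^{-1}}\beta)$. By $(**)$,
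$$\gamma(\omega_0)=\alpha_0\beta,\qquad\gamma(\omega_1)=\alpha_1\,{}^{x^{-1}}\beta,$$
with $\alpha_0\in A\cap V_\ell^{C_{j-1}}V_\ell^{C_{j-1}}$ and $\alpha_1\in A\cap V_\ell^{C_j}V_\ell^{C_j}$. Hence
$$\pm a_q=z\cdot\big({}^x\gamma(\omega_1)\,\gamma(\omega_0)^{-1}\big)=y_{i-1}(\bar p_j\alpha_1-\bar p_{j-1}\alpha_0).$$

In both cases (\ref{level}) gives $a_q\in y_{i-1}(A_{m_i,2l+2}+A_{m_i,2l+2})$. The holonomies of the $l+1$ cells of the $i$-th ladder therefore add up to $y_{i-1}b_i$ with $b_i\in A_{m_i}$. By (\ref{sum}) and (\ref{stokes}), $\sigma(k)\in V_AV_N\subseteq V$. This proves $(*)$.
\end{proof}

\subsection{The narrowness assumption}

A topological group is \emph{$\omega$-narrow} when it is covered by countably many translates of each neighbourhood. Separable groups and $\sigma$-compact groups are $\omega$-narrow, and every locally compact group has a $\sigma$-compact open subgroup.

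\begin{theo}\label{pos}
Let $Y$ be a topological group.

1) If $Y$ has an $\omega$-narrow open subgroup, then $j^n_A:H^n_{M(GpTop/Y)}(A)\to H^n_{GpTop/Y}(A)$ is an isomorphism for every $n$ and every topological $Y$-module $A$.

2) For arbitrary $Y$, the map $j^2_A$ is an isomorphism whenever $A$ is locally $\omega$-balanced, in particular when $A$ is first countable or the action is trivial.
\end{theo}
\begin{proof}
Assertion 2) follows from Proposition \ref{cover}, Lemma \ref{crit} and (c). For 1), by (d) it is enough to show that every module is locally $\omega$-balanced. Let $Y^\circ$ be open and $\omega$-narrow, and let $V$ be a neighbourhood in $A$. Choose neighbourhoods $O$ in $Y$ and $V'$ in $A$ with $OV'\subseteq V$, and a countable set $T$ with $Y^\circ\subseteq OT$. The family $(y^{-1}V')_{y\in T}$ has the required property.
\end{proof}

\section{A topological counterexample}

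We now show that some assumption is needed in Theorem \ref{pos}.

\subsection{Interlacing}

Let $0<\varepsilon<1/2$. Two points $u,u'\in[0,1)^I$ are \emph{$\varepsilon$-adjacent} when $\|u'-u-c\|_\infty\leq\varepsilon$ for some $c\in\{0,\pm1\}^I$. This $c$ is unique, and we denote it by $c(u,u')$.

\begin{lemma}\label{one}
For each infinite cardinal $\kappa$ there is a set $I$ with the following property. For every $\varepsilon$ and every family of subspaces $E(u)\subseteq\mathbb Q^I$ of dimension at most $\kappa$, indexed by $u\in[0,1)^I$, there are $\varepsilon$-adjacent points with $c(u,u')\notin E(u)+E(u')$.
\end{lemma}
\begin{proof}
Put $B=\kappa^+$, $\Lambda=\kappa^{++}$ and $I=\Lambda\times B$. Choose a linear map $\Sigma$ from $\mathbb Q^I$ to the space $\mathbb Q^{(B)}$ of finitely supported vectors, such that $\Sigma(e_{\xi,b})=e_b$ on the unit vectors. Fix $k\geq1/\varepsilon$.

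A \emph{position of length $j$} consists of ordinals $\alpha_1<\dots<\alpha_j<\Lambda$ and a function $f:[\alpha_1,\alpha_j)\to B$. An \emph{extension} of $f$ will always be defined on an interval $[\alpha_1,\beta)$ with $\beta<\Lambda$. A position of length $k$ determines a point $u\in[0,1)^I$, by
$$u(\xi,f(\xi))=(k-j)/k\quad\text{for }\alpha_j\leq\xi<\alpha_{j+1},\qquad u=0\text{ elsewhere}.$$
Give it as \emph{colour} an ordinal $\gamma<\kappa^+$ such that all the elements of $\Sigma E(u)$ are supported below $\gamma$.

We colour the shorter positions by descending induction. For a position of length $j<k$, say that an extension $p$ of $f$ \emph{forces} $\gamma$ when every extension of $p$ has a proper extension $f':[\alpha_1,\alpha_{j+1})\to B$ such that $(\alpha_1,\dots,\alpha_{j+1},f')$ has colour $\gamma$. Say that the position has colour $\gamma$ when some $p$ forces $\gamma$.

Every position has at least one colour. Otherwise, for each $\gamma$, every extension of $f$ could be extended so that none of its proper extensions gives a position of colour $\gamma$. Do this successively for all $\gamma<\kappa^+$, taking unions at limit stages and at the end. The domains remain bounded because $\Lambda$ is regular. A proper extension of the result gives a position of length $j+1$ with no colour, contrary to the inductive assumption.

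Now put $\alpha_1=0$, and let $p:[0,\beta)\to B$ force a colour $\gamma$ for the position $(\alpha_1,\emptyset)$. Put $\alpha'_1=\beta+1$, and let $p':[\beta+1,\beta')\to B$ force a colour $\gamma'$ for $(\alpha'_1,\emptyset)$. Let $1_p\in\mathbb Q^I$ be the indicator function of the graph of $p$. Choose $b\geq\gamma,\gamma'$ outside the support of $\Sigma1_p$, and start from the function $p\cup\{(\beta,b)\}\cup p'$.

We extend this function alternately for the two positions, the second one seeing only the restriction to $[\alpha_1',\Lambda)$. At each turn we lengthen the position by one while keeping its colour; then, unless its length is $k$, we extend the function further so as to force that colour again. We obtain
$$\alpha_1<\alpha'_1<\alpha_2<\alpha'_2<\dots<\alpha_k<\alpha'_k$$
and two positions of length $k$, with colours $\gamma$ and $\gamma'$, whose functions agree on their common domain. The corresponding points $u,u'$ are $1/k$-adjacent, with $c(u,u')=-1_p-e_{\beta,b}$. The $b$-th coordinate of $\Sigma c(u,u')$ is $-1$, whereas this coordinate vanishes on $\Sigma E(u)+\Sigma E(u')$.
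\end{proof}

Let $I$ be given by the lemma for $\kappa=\aleph_0$, and $I'$ for $\kappa=2^{|I|}$. Put $J=I\times I'$ and $X=[0,1)^I\times[0,1)^{I'}$. An \emph{edge} is an ordered pair of points of $X$ which agree in one component and are $\varepsilon$-adjacent in the other. Two $\varepsilon$-adjacent pairs $u,u'$ and $v,v'$ determine a \emph{square}
$$p_1=(u,v),\quad p_2=(u',v),\quad p_3=(u',v'),\quad p_4=(u,v'),$$
with edges $e_i=(p_i,p_{i+1})$, the indices being taken modulo $4$.

\begin{lemma}\label{square}
For every $\varepsilon$, and every assignment of a finite set $F(e)\subset\mathbb Q^J$ to each edge $e$, there is a square such that $c(u,u')\otimes c(v,v')$ is not in the span of $F(e_1)\cup\dots\cup F(e_4)$.
\end{lemma}
\begin{proof}
View the elements of $\mathbb Q^J$ as matrices with rows in $\mathbb Q^{I'}$. Let $E'(v)$ be spanned by the rows of the elements of $F(e)$, for all edges $e$ with constant second component $v$. Its dimension is at most $2^{|I|}$. By Lemma \ref{one} there are adjacent $v,v'$ and a linear form $\lambda$ which vanishes on $E'(v)+E'(v')$ and takes the value $1$ at $c(v,v')$. Applied to each row, $\lambda$ gives a linear map $\lambda_*:\mathbb Q^J\to\mathbb Q^I$.

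Let $E(u)$ be spanned by $\lambda_*F(e)$ for the two edges joining $(u,v)$ and $(u,v')$. Choose adjacent $u,u'$ with $c(u,u')\notin E(u)+E(u')$. The map $\lambda_*$ kills $F(e_1)$ and $F(e_3)$, sends $F(e_2)$ and $F(e_4)$ into $E(u)+E(u')$, and sends $c(u,u')\otimes c(v,v')$ to $c(u,u')$.
\end{proof}

\subsection{The crossed extension}

Let $\mathbb T=\mathbb R/\mathbb Z$, with $|\cdot|$ the distance to $0$. Let $P$ be the Hartman--Mycielski group \cite{HM} of right-continuous step functions $[0,1)\to\mathbb T$, with the norm $\int_0^1|p|$. Put $G_2=P^J$ and $N_2=\ell_\infty(J,\mathbb R)$, both with the supremum norm. Viewing real numbers as constant functions gives a homomorphism $\partial:N_2\to G_2$. Its image $K_2=\mathbb T^J$ is closed, and its kernel is $D=\ell_\infty(J,\mathbb Z)$. We have $|\partial n|\leq|n|$, with equality when $|n|\leq1/2$, and each element of $K_2$ has a lift of the same norm.

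Put $\rho=1/100$. A subset of $G_2$ is \emph{thin} when its diameter is less than $\rho$. An \emph{arrow} is a pair $(n,z)\in N_2\times G_2$, with source $z$ and target $z+\partial n$. A set of arrows is \emph{thin} when its sources form a thin set, its targets form a thin set, and its projection to $N_2$ has diameter less than $2\rho$. In both cases a sufficiently small uniform enlargement of a thin set is thin. If $S,S'\subseteq G_2$ are thin, local lifting gives a set $\Omega(S,S')\subseteq N_2$ of diameter less than $2\rho$ with
$$\partial\Omega(S,S')=(S'-S)\cap K_2 .$$

Let $C$ be the group of bounded Lipschitz functions $G_2\to\mathbb R$, with the topology of uniform convergence on thin sets. For $f\in C$ put $\delta f(n,z)=f(z)-f(z+\partial n)$. Let $Z$ be the group of functions on arrows of the form
$$\phi(n,z)=\chi(n)+\delta f(n,z),$$
where $f\in C$ and $\chi$ is a linear form on $N_2$ depending on finitely many coordinates. Give $Z$ the topology of uniform convergence on thin sets of arrows.

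The group $G_2$ acts on $C$ and $Z$ by $(x\cdot f)(z)=f(z+x)$ and $(x\cdot\phi)(n,z)=\phi(n,z+x)$, and $N_2$ acts through $\partial$. Write $\phi_n=\phi(n,-)\in C$. The two actions, the map $\delta:C\to Z$ and the map $(\phi,n)\mapsto\phi_n$ are jointly continuous, because all our functions are Lipschitz and thin sets have thin enlargements. Define
$$N=C\rtimes N_2,\qquad G=Z\rtimes G_2,$$
$$\partial(f,n)=(\delta f,\partial n),\qquad{}^{(\phi,x)}(f,n)=(x\cdot f+\phi_n,n).$$
The identities
$$\phi_{n+m}=\phi_n+n\cdot\phi_m,\qquad\delta(\phi_n)=\phi-n\cdot\phi,\qquad(\delta f)_n=f-n\cdot f$$
say respectively that $G$ acts by automorphisms, that $\partial$ is equivariant, and that the Peiffer identity holds. So $\partial$ is a topological crossed module.

Its kernel is $A=A_0\times D$, where $A_0\subseteq C$ consists of the $K_2$-invariant functions. Its cokernel is $Y=(Z/\delta C)\times(G_2/K_2)$, since $G_2$ fixes each $\chi$. This group is abelian. It is Hausdorff, because $\delta C$ is defined in $Z$ by the closed conditions $\phi(d,0)=0$, $d\in D$. The next lemma shows that $N\to\partial N$ is open, so that we have a crossed extension of $Y$ by $A$.

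\begin{lemma}
The map $\delta:C\to\delta C$ is open.
\end{lemma}
\begin{proof}
Let $S$ be a finite union of thin sets $S_i$, and let $t>0$. Choose $\eta>0$ such that the open $\eta$-enlargements $S'_i$ are thin, and let $S'$ be their union. Suppose $|\delta f|\leq t$ on the finitely many thin sets of arrows $(n,z)$ from $S'_i$ to $S'_j$ with $n\in\Omega(S'_i,S'_j)$. Then $|f(z)-f(z')|\leq t$ whenever $z,z'\in S'$ are congruent modulo $K_2$. Take a Lipschitz constant $L$ for $f$ with $L\eta\geq2\sup|f|$, and use McShane's formula to put
$$a(z)=\inf_{z'\in S}\big(f(z')+L\dist(z-z',K_2)\big).$$
Then $a\in A_0$, and $a\leq f$ on $S$. Let $z,z'\in S$. If $\dist(z-z',K_2)\geq\eta$, the term indexed by $z'$ is at least $f(z)$. Otherwise, for any $\eta'$ strictly between this distance and $\eta$, there is $z''\in z+K_2$ with $|z''-z'|<\eta'$. Then $z''\in S'$, and $f(z')+L\eta'\geq f(z'')\geq f(z)-t$. Hence $|f-a|\leq t$ on $S$, while $\delta(f-a)=\delta f$.
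\end{proof}

\begin{lemma}\label{local}
For each finite union $\Phi$ of thin sets of arrows, there is a finite set $F\subset D$ with the following property: if $\chi$ vanishes on $F$, then $\chi+\delta f$ vanishes on $\Phi$ for some $f\in C$.
\end{lemma}
\begin{proof}
The sources and targets of $\Phi$ form a finite union $S$ of thin sets. Take $\eta$, $S'_i$ and $S'$ as in the previous proof. Let $\Omega$ be the union of $\{0\}$, the projection of $\Phi$ to $N_2$, the sets $\Omega(S'_i,S'_j)$, and the negatives of all these sets. Then $\Omega+\Omega+\Omega$ is a finite union of sets of diameter less than $1$, so it meets $D$ in a finite set $F$.

Suppose $\chi(F)=0$. For $z,z'\in S'$ congruent modulo $K_2$, put $\beta(z,z')=\chi(n)$, where $n\in\Omega$ and $z'=z+\partial n$. This is well defined, and $\beta(z,z'')=\beta(z,z')+\beta(z',z'')$. Take $L$ with $L\eta/2>\sup_\Omega|\chi|$, and put for $z\in S$
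$$f(z)=\inf\big\{L\dist(z'',S)-\beta(z,z''):z''\in S'\cap(z+K_2)\big\}.$$
This function is bounded and non-positive, and $f(z)-f(z')=-\beta(z,z')$ for congruent points of $S$. Only the terms with $\dist(z'',S)<\eta/2$ matter in the infimum. If $z_1\in S$ and $|z_1-z|<\eta/2$, translating such a $z''$ by $z_1-z$ gives $f(z_1)\leq f(z)+L|z_1-z|$. So $f$ is Lipschitz on $S$, and it extends to an element of $C$ with the required property.
\end{proof}

\subsection{Failure of the comparison}

\begin{theo}\label{neg}
There are an abelian Hausdorff topological group $Y$ and a Hausdorff topological $Y$-module $A$ such that $j^2_A:H^2_{M(GpTop/Y)}(A)\to H^2_{GpTop/Y}(A)$ is not surjective.
\end{theo}
\begin{proof}
Take the crossed extension above. By Lemma \ref{crit}, it is enough to refute the existence of an open surjection $H\to G$ such that $A\to N_H^{ab}$ is an embedding. Suppose there is one, and let $\theta:N_H\to N_H^{ab}$ be the projection. Choose successively:
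\begin{itemize}
\item a neighbourhood $V$ in $N_H^{ab}$ such that $|a(0)|<1$ for each $(a,d)\in A$ lying in $V+V+V+V$;
\item a neighbourhood $V'$ in $N_H^{ab}$ and $0<\varepsilon<\rho/12$ such that $yV'\subseteq V$ whenever $y\in Y$ is the image of some $(0,z)\in G$ with $|z|\leq3\varepsilon$;
\item neighbourhoods $U$ in $N$ and $O'$ in $H$ with $\theta(N_H\cap(U\times O'))\subseteq V'$, and such that each $(f,n)\in U$ satisfies $|n|<1$ and $|f(z)|<1$ for $|z|\leq3\varepsilon$;
\item a neighbourhood $O$ in $H$ such that $OO^{-1}\subseteq O'$ and the image of $R\cap OO^{-1}$ in $G$ lies in $\partial U$.
\end{itemize}

For $p=(u,v)\in X$, define $x_p\in G_2$ by $x_p(i,i')=v(i')\,1_{[0,u(i))}$, and choose $h_p\in H$ above $(0,x_p)$. For an edge $e=((u,v),(u',v))$ put $n_e=c(u,u')\otimes v\in N_2$; for an edge with constant first component put $n_e=0$. For every edge $e=(p,p')$ we have
\begin{equation}\label{close}
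|x_p+\partial n_e-x_{p'}|\leq\varepsilon .
\end{equation}
Indeed, in the first case each coordinate of this difference is supported on a set of measure at most $\varepsilon$, and in the second case its values have norm at most $\varepsilon$.

The set $\Phi_e$ of arrows $(n,z)$ with $|n-n_e|\leq3\varepsilon$ and $|z-x_p|\leq3\varepsilon$ is thin. The set $O_e=h_p^{-1}Oh_p\cap h_{p'}^{-1}Oh_{p'}$ is a neighbourhood in $H$. So its image in $G$ contains all the $(\phi,0)$ such that $\phi$ vanishes on a certain finite union of thin sets, which we may take to include $\Phi_e$. By Lemma \ref{local}, there is a finite set $F(e)\subset D$ such that, whenever $\chi(F(e))=0$, some element of $O_e$ lies above an element $(\chi+\delta f,0)$ with $\chi+\delta f=0$ on $\Phi_e$.

Take the square given by Lemma \ref{square}, and write $c=c(u,u')$, $c'=c(v,v')$, $x_i=x_{p_i}$ and $h_i=h_{p_i}$. A finite-dimensional subspace of $\mathbb Q^J$ is separated by finitely many coordinates. So there is a form $\chi$, depending on finitely many coordinates, which vanishes on all four $F(e_i)$ and satisfies
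$$\chi(c\otimes c')=5.$$
Choose $s_i\in O_{e_i}$ above $(\chi+\delta f_i,0)$, with $\chi+\delta f_i=0$ on $\Phi_{e_i}$. Put
$$n_1=c\otimes v,\qquad n_2=0,\qquad n_3=-c\otimes v',\qquad n_4=c\otimes(v'-v-c').$$
Then $n_i=n_{e_i}$ for $i\leq3$, $|n_4-n_{e_4}|\leq\varepsilon$, and $\sum n_i=-c\otimes c'\in D$. Put $z_1=x_1$ and $z_{i+1}=z_i+\partial n_i$, so that $z_5=z_1$. By (\ref{close}) we have $|z_i-x_i|\leq3\varepsilon$ for $1\leq i\leq4$. Hence $(n_i,z_i)\in\Phi_{e_i}$, and
\begin{equation}\label{jump}
f_i(z_i)-f_i(z_{i+1})=-\chi(n_i).
\end{equation}

Let $r_i=s_is_{i-1}^{-1}\in R$. Both $e_i$ and $e_{i-1}$ have $p_i$ as an end, so $h_ir_ih_i^{-1}\in R\cap OO^{-1}$. Its image $(x_i\cdot\delta(f_i-f_{i-1}),0)$ in $G$ therefore has a lift in $U$. The second component of this lift lies in $D$ and has norm less than $1$, so it is $0$. Thus the lift is $(x_i\cdot b_i,0)$, where
$$b_i=f_i-f_{i-1}+a_i,\qquad a_i\in A_0,\qquad|b_i(z_i)|<1 .$$
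The element $\nu_i=((b_i,0),r_i)$ of $N_H$ satisfies $\bar h_i\,\theta(\nu_i)\in V'$. Moreover $\bar h_1\bar h_i^{-1}$ is the image of $(0,z_i-x_i)$, so $\bar h_1\theta(\nu_i)\in V$.

Since $r_4r_3r_2r_1=1$, the product $\nu_4\nu_3\nu_2\nu_1$ is the element $(a,0)$ of $A$, where $a=\sum a_i$. Hence $(x_1\cdot a,0)\in V+V+V+V$, which gives $|a(z_1)|<1$. On the other hand, the $a_i$ are $K_2$-invariant, so (\ref{jump}) gives
$$\sum_{i=1}^4b_i(z_i)=a(z_1)+\sum_{i=1}^4\big(f_i(z_i)-f_i(z_{i+1})\big)=a(z_1)+\chi(c\otimes c').$$
It follows that $|\chi(c\otimes c')|<5$, a contradiction.
\end{proof}

By (d), Theorems \ref{pos} and \ref{neg} also show that Bourn's method extends to $GpTop/Y$ when $Y$ has an $\omega$-narrow open subgroup, and cannot be extended to all $Y$. We do not know whether the comparison is invertible for every metrizable group $Y$, nor whether assertion 2) of Theorem \ref{pos} holds in the degrees $n\geq3$.

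\end{document}
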